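\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\disc}{\operatorname{disc}}
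\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\GaU}{\Gamma\mathrm{U}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\dih}[1]{\mathrm{D}_{#1}}
\newcommand{\alt}[1]{\mathrm{A}_{#1}}
\newcommand{\sym}[1]{\mathrm{S}_{#1}}
\newcommand{\ty}[1]{\mathbf{#1}}

\begin{document}

\title[Sato--Tate groups over a fixed number field]{Sato--Tate groups of abelian threefolds\\ over a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of Sato--Tate groups of abelian threefolds over any given number field lies between 128 and 356, and that both bounds are attained. We determine which sets of groups can be realized over a common number field: no field realizes all of them, but two fields suffice. Exactly 27 groups occur over every number field. For 400 of the groups we give a necessary and sufficient condition for occurrence over a given field.
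\end{abstract}

\maketitle

\section{Introduction}

An abelian variety $A$ of dimension $g$ over a number field $k$ has a \emph{Sato--Tate group} $\ST(A)$, a compact subgroup of $\USp(2g)$ whose Haar measure is expected to describe the statistics of Frobenius elements. For $g=2$ there are 52 such groups up to conjugacy, and 34 of them arise over $\Q$ \cite{FKRS12}. Serre asked whether all 52 arise over a single number field, and Fit\'e and Guitart proved that they do \cite{FG18}.

For $g=3$, Fit\'e, Kedlaya, and Sutherland \cite{FKS19,FKS25} obtained a list of 410 groups, divided into types $\ty A,\dots,\ty N$ according to the identity component. In their theorem the base field varies with the group. They leave realizability over particular fields open, and they expect some groups to require a particular CM field \cite[\S1]{FKS25}.

Let $\cG(k)$ be the set of conjugacy classes of Sato--Tate groups of abelian threefolds over $k$, and put $F=\Q(\sqrt{-1},\sqrt{-2},\sqrt{-3},\sqrt{-7})$.

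\begin{theorem}\label{T:main}
\begin{enumerate}
\item[(a)] For every number field $k$ we have
\[
128\le \#\cG(k)\le 356,
\]
and both bounds are attained.
\item[(b)] Exactly $27$ groups lie in $\cG(k)$ for every $k$, namely those with semisimple identity component.
\item[(c)] The union $\cG$ of the sets $\cG(k)$ has $405$ elements. Thus no number field realizes all of $\cG$. There is a number field $k$ with $\cG=\cG(k)\cup\cG(F)$.
\end{enumerate}
\end{theorem}

The total in (c) differs from the published one because five of the 410 groups are excluded by a Schur index (Remark~\ref{R:five}). We rely on the group-theoretic classification in \cite{FKS19,FKS25}, but not on the realizations of type $\ty N$ given there.

The upper bound in (a) comes from a complete list of the obstructions to simultaneous realization. A group $G$ of type $\ty N$ has identity component $\Un(1)_3$, and its component group $\Gamma$ is a subgroup of $\PSU(3)\rtimes\cyc2$. Put $H=\Gamma\cap\PSU(3)$. We call $G$, $\Gamma$, and $H$ \emph{flexible} if $H$ is conjugate into $\SO(3)$ or $1\oplus\SU(2)$, and \emph{rigid} otherwise. A rigid $H$ is conjugate into $\PGL_3(M)$ for exactly one imaginary quadratic field $M=M(G)$, which is $\Q(\sqrt{-d})$ with $d\in\{1,2,3,7\}$ (Lemma~\ref{L:rigid}). Definition~\ref{D:special} lists two further small families, the \emph{$2$-special} and \emph{$3$-special} groups.

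\begin{definition}
A group $G\in\cG$ is \emph{$k$-admissible} if the following conditions hold.
\begin{itemize}
\item If $G$ is rigid, then $\Gamma=H$ if and only if $M(G)\subseteq k$.
\item If $G$ is $2$-special, then $\zeta_8\notin k$.
\item If $G$ is $3$-special, then $\zeta_3\notin k$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:admissible}
Every group in $\cG(k)$ is $k$-admissible. Conversely, $k$ has a finite extension $k'$ with $k'\cap F=k\cap F$ such that $\cG(k')$ is the set of all $k$-admissible groups.
\end{theorem}

Admissibility depends only on which of the four generators of $F$ lie in $k$. There are therefore exactly 16 maximal sets of groups that can be realized over a common field. For rigid groups we also have an elementary criterion over $k$ itself.

\begin{theorem}\label{T:rigid}
A rigid group $G\in\cG$ with $M(G)=M$ lies in $\cG(k)$ if and only if it is $k$-admissible and
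\begin{equation}\label{E:star}
\Gamma=H,\quad\text{or $\Gamma\setminus H$ contains an involution,}\quad\text{or $-1$ is a norm from $kM$ to $k$.}
\end{equation}
\end{theorem}

The argument runs as follows.
\begin{itemize}
\item In \S\ref{S:background}, we recall the classification and set up a form of twisting that does not need an initial model over $k$.
\item In \S\ref{S:forms}, we decide over which imaginary quadratic fields the groups of type $\ty N$ can be written.
\item In \S\ref{S:realization}, we prove the three theorems. The field attaining 356 comes from Hilbert irreducibility and genus theory. The field attaining 128 comes from lower bounds for Galois orbits of CM points.
\item In \S\ref{S:criterion}, we extend Theorem~\ref{T:rigid} to 400 of the 405 groups. The criterion consists of a field of moduli condition on finitely many CM isogeny classes and the splitting of at most one conic. We do not obtain such a criterion for the other five groups.
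\end{itemize}

\section{Background on Sato--Tate groups}\label{S:background}

Number fields are subfields of $\Qbar\subset\C$, and $c$ is complex conjugation. We write $(a,b)$ for a quaternion algebra over $\Q$ and $(a,b)_\ell$ for its Hilbert symbol. For a vector space $V$ over $\C$ or an imaginary quadratic field, $\GaL(V)$ is the group of linear and antilinear automorphisms, and $\PGaL(V)$ is its quotient by scalars. The linear elements of a subgroup form its \emph{linear part}. Sato--Tate groups are named as in \cite{FKRS12,FKS19}.

\subsection{The classification}\label{S:list}

Let $A/k$ have dimension at most 3, and let $K$ be its endomorphism field. The group $\ST(A)$ is determined by the isogeny class of $A_{\Qbar}$ and the image of $G_k$ in $\Aut(\End(A_{\Qbar})_\Q)$. This image is $\pi_0(\ST(A))\simeq\Gal(K/k)$, compatibly with base change \cite[\S2]{FKRS12}, \cite[\S2.2]{FKS19}. If $A_{\Qbar}\sim E^n$, where $E$ has CM by $M$, the image lies in $\PGaL_n(M)$. Its conjugacy class in $\PGaL_n(\C)$ is that of $\pi_0(\ST(A))\subset\PSU(n)\rtimes\cyc2$.

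By \cite{FKS19,FKS25}, the Sato--Tate group of a threefold is one of 410 \emph{candidates}. For a candidate $G$, let $G^{\rm in}$ be the centralizer in $G$ of the connected center of $G^0$, and call $G$ \emph{inner} if $G=G^{\rm in}$. The candidates are distributed as follows.
\[
\setlength{\arraycolsep}{3.3pt}
\begin{array}{c|cccccccccccccc|c}
&\ty A&\ty B&\ty C&\ty D&\ty E&\ty F&\ty G&\ty H&\ty I&\ty J&\ty K&\ty L&\ty M&\ty N&\text{total}\\\hline
\text{all}&1&2&1&2&4&5&5&13&10&31&32&122&11&171&410\\
\text{inner}&1&1&1&1&4&2&1&1&10&10&11&11&11&63&128
\end{array}
\]
The identity component is semisimple for the 27 groups of types $\ty A,\ty C,\ty E,\ty I,\ty M$. A candidate not of type $\ty A,\ty B,\ty E,\ty M,\ty N$ has one of two shapes. Either it lies in the group $\langle abc,s\rangle$ of a cyclic sextic CM field, or it has finite index in $G_1\times G_2$ and surjects onto $G_2$. Here $G_1$ is $\SU(2)$ or $N(\Un(1))$, and $G_2$ is one of the 52 groups for surfaces.

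The candidates of type $\ty N$ correspond to the finite subgroups $\Gamma\subset\PSU(3)\rtimes\cyc2$ whose linear elements satisfy $|\mathrm{Trace}|^2\in\Z$; the inner ones are the 63 subgroups of $\PSU(3)$ \cite{FKS25}. By \cite[Table~2]{FKS19}, each $\Gamma$ is conjugate into a group of one of the following kinds.
\begin{enumerate}
\item[(N1)] A finite group preserving $\C\oplus\C^2$, whose linear part is represented in $\GL_1(M)\times\GL_2(M)$ with $M=\Q(\sqrt{-d})$, $d\in\{1,2,3\}$.
\item[(N2)] The image of $R\rtimes\langle c\rangle$, where $R\subset\GL_3(\Q(\sqrt{-d}))$ is the reflection group $G(4,4,3)$, $G(6,2,3)$, $G_{25}$, or $G_{24}$, and $d=1,3,3,7$ respectively. The first two images are monomial. The last two are isomorphic to $\mathrm{AGL}_2(\F_3)$ and $\PGL_2(\F_7)$.
\end{enumerate}

\subsection{Twisting and descent}

Let $X$ be an abelian variety over $\Qbar$ of dimension at most 3, and put $D=\End(X)_\Q$. Let $W(X)$ be the group of pairs $(\sigma,f)$, where $\sigma\in G_\Q$ and $f\colon{}^\sigma\!X\to X$ is a quasi-isogeny, with product $(\sigma,f)(\tau,g)=(\sigma\tau,f\circ{}^\sigma\!g)$. It acts on $D$, and semilinearly on $\Lie X$. A model of $X$ over a number field $L$ gives a section $G_L\to W(X)$. We topologize $W(X)$ so that these sections are open embeddings.

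Conversely, every continuous section $G_k\to W(X)$ comes from a variety $A/k$ with an isogeny $A_{\Qbar}\to X$. This is Ribet's descent up to isogeny \cite[Theorem~8.2 and its proof]{Rib92}.

\begin{definition}
A \emph{descent group over $k$} is a compact open subgroup $\cW\subset W(X)$ with image $G_k$. We use the following notation.
\begin{itemize}
\item $N$ is the finite group $\cW\cap D^\times$.
\item $\Gamma$ and $\overline N$ are the images of $\cW$ and $N$ in $\Aut(D)$, and $\ST(\cW)$ is the Sato--Tate group attached to $(X,\Gamma)$.
\item $K_0$ is the extension of $k$ cut out by $G_k\to\Gamma/\overline N$.
\item $Y$ is the quotient by $N$ of the open subset of $\Lie X$ on which $N$ acts freely. The action of $\cW/N=G_k$ makes it a geometrically irreducible $k$-variety.
\end{itemize}
We say that $\cW$ is \emph{realized} if some continuous section $G_k\to\cW$ maps onto $\Gamma$. In that case $\ST(\cW)$ occurs over $k$.
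\end{definition}

For example, if $k$ contains the field of moduli of a polarized variety, the polarized isomorphisms form a descent group over $k$. The use of the Lie algebra in such descent problems goes back to Shimura \cite{Shi72} and Ribet (see \cite[\S2]{FG18}). Twisted quotients like $Y$, and the conics attached to them, are studied in \cite{BV24,Bre22}.

\begin{lemma}\label{L:hilbert}
Let $\cW$ be a descent group over $k$ and let $L/k$ be finite. There are a finite extension $k'/k$ linearly disjoint from $L$ and a variety $A/k'$ with $\ST(A)=\ST(\cW)$, whose endomorphism field is linearly disjoint from $LK_0$ over $K_0$. If $Y$ is $k$-rational, we may take $k'=k$, and $\cW$ is realized.
\end{lemma}

\begin{proof}
Enlarge $L$ so that it is Galois over $k$, contains $K_0$, and $G_L$ lifts to an open normal subgroup of $\cW$ acting trivially on $D$. This subgroup defines an $L$-structure on $\Lie X$. Choose a generically finite dominant rational map $Y\dashrightarrow\mathbb A^m$ over $k$, birational if $Y$ is rational. By Hilbert irreducibility \cite[Corollary~12.2.3]{FJ08}, some point of $\mathbb A^m(k)$ in the finite \'etale locus has an $L$-irreducible fiber in $\Lie X$. Its fiber in $Y$ is $\operatorname{Spec}k'$, with $k'$ linearly disjoint from $L$.

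Lift the resulting $k'$-point to $u\in\Lie X$. The stabilizer of $u$ in $\cW$ is a section over $G_{k'}$. By irreducibility it maps $G_{k'L}$ onto $\overline N$. As $G_{k'}$ maps onto $\Gamma/\overline N$, all assertions follow.
\end{proof}

\begin{lemma}\label{L:conic}
Let $\cW$ be a descent group over $k$.
\begin{enumerate}
\item[(a)] Suppose that $\Lie X$ is a direct sum of $\cW$-stable lines and at most one $\cW$-stable plane $U$. If there is no plane, then $Y$ is rational. Otherwise $C(\cW)=\PP(U)/N$ is a conic over $k$, and the following are equivalent: $\cW$ has a section; $C(\cW)$ has a $k$-point; $Y$ is rational.
\item[(b)] If $N$ is central in $D$ and acts faithfully on $\det\Lie X$, then $\cW$ is realized.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T$ be the split torus that scales the summands. Birationally, $Y$ is a torsor under the split torus $T/(T\cap N)$ over $\operatorname{Spec}k$ or $C(\cW)$. By Hilbert~90, it is birational to the product of this base with an affine space. A section of $\cW$ gives a $k$-structure on $U$, and hence a map $\PP^1_k\to C(\cW)$.

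(b) The quotient $(\det\Lie X\setminus\{0\})/N$ is a $\mathbb G_m$-torsor, so it has a $k$-point. The stabilizer of a lift is a section. It maps onto $\Gamma$ because $\overline N=1$.
\end{proof}

\begin{lemma}\label{L:nilpotent}
Suppose that $\cW=P\cW_1$, where $P\subseteq N$ is nilpotent and normal in $\cW$, and $\cW_1$ is a realized descent group over $k$. Then $\cW$ is realized.
\end{lemma}

\begin{proof}
Choose a finite quotient $Q$ of $\cW$ that maps onto $\Gamma$ and into which $N$ injects. Then $\cW=Q\times_{Q/N}G_k$. Let $Q_1\subseteq Q$ be the image of a section realizing $\cW_1$. By Shafarevich's theorem \cite[\S9.6]{NSW08}, a finite split embedding problem over a number field with nilpotent kernel has a proper solution. So $G_k\to Q_1$ lifts to a surjection onto $P\rtimes Q_1$. Composing with the multiplication map to $Q$ gives the required section.
\end{proof}

\subsection{Powers of CM elliptic curves}\label{S:powers}

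Let $M=\Q(\sqrt{-d})$ have ring of integers $\cO$ and Hilbert class field $F_M$, and put $E=\C/\cO$. For an $\cO$-lattice $\Lambda$ in $V=M^n$, let $\cA(\Lambda)\subset\PGaL(V)$ consist of the classes of those $g$ with $g\Lambda=\mathfrak a_g\Lambda$ for some fractional ideal $\mathfrak a_g$. Define a homomorphism
\[
\kappa\colon\cA(\Lambda)\to\Gal(F_M/\Q),\qquad \kappa(g)=\Art(\mathfrak a_g)\,c^{\epsilon},
\]
where $\epsilon=0$ for linear $g$ and $\epsilon=1$ otherwise. The next statement refines the relation between $F_M$ and the endomorphism field found in \cite[\S2]{FG18}.

\begin{proposition}\label{P:lattice}
Let $\Gamma\subset\cA(\Lambda)$ be a finite group such that
\begin{equation}\label{E:kappa}
\kappa(\Gamma)\ \text{is the image of $G_k$ in $\Gal(F_M/\Q)$.}
\end{equation}
Then $X=\Lambda\otimes_\cO E$ has a descent group $\cW(\Lambda,\Gamma)$ over $k$ with image $\Gamma$, with $N$ the preimage of $\Gamma\cap\ker\kappa$ in $\GL(\Lambda)$, and with $K_0=kF_M$. Up to isogeny, every descent group for $E^n$ over $k$ is contained in one of these with the same image.
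\end{proposition}

\begin{proof}
We have $\Lambda=\Hom(E,X)$. Given $\sigma\in G_\Q$, choose an isogeny $\mu\colon E\to{}^\sigma\!E$, with kernel $E[\mathfrak a]$ say. Since $j(E)$ is real, the theory of complex multiplication gives $\sigma|_{F_M}=\Art(\mathfrak a)c^\epsilon$, where $\sigma|_M=c^\epsilon$. The formula $g(v)=f\circ{}^\sigma\!v\circ\mu$ identifies quasi-isogenies $f\colon{}^\sigma\!X\to X$ with $\sigma$-semilinear automorphisms $g$ of $V$, and $(\sigma,f)$ acts on $D=\End(V)$ through $g$. Moreover $f$ is an isomorphism exactly when $g\Lambda=\Hom({}^\sigma\!E,X)\circ\mu=\mathfrak a\Lambda$.

Thus the pairs $(\sigma,f)$ with $f$ an isomorphism form an extension of $\cA(\Lambda)\times_{\Gal(F_M/\Q)}G_\Q$ by $\cO^\times$. Let $\cW(\Lambda,\Gamma)$ be the part lying over $\Gamma\times G_k$.

For the last assertion, any descent group preserves an $\cO$-stable lattice in the adelic Tate module. After the corresponding isogeny it consists of isomorphisms, and the variety has the form $\Lambda\otimes_\cO E$.
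\end{proof}

A finite subgroup $\tilde\Gamma\subset\GaL(V)$ preserves a lattice, so its image satisfies \eqref{E:kappa} for $k=F_M$ or $k=\Q(j(E))$. If $M$ has class number one, we may take $E$ over $\Q$. Then
\begin{equation}\label{E:twist}
\cW=\tilde\Gamma\times_{\Gal(M/\Q)}G_k
\end{equation}
is a descent group over $k$, provided that $\tilde\Gamma$ is linear exactly when $M\subseteq k$.

Now let $n=2$. Let $B=(-d,\beta)$ be a definite quaternion algebra, viewed as a left $M$-vector space $V$. Let $B^\times/\Q^\times$ act by right multiplication. Let $J$ be left multiplication by an element of square $\beta$ that anticommutes with $\sqrt{-d}$. This gives a subgroup $B^\times/\Q^\times\times\langle J\rangle$ of $\PGaL(V)$, which lies in $\SO(3)\times\langle J\rangle=\PSU(2)\rtimes\cyc2$.

Every finite $\Gamma\subset\PGaL_2(M)$ lies in a subgroup of this kind. Indeed, it preserves a positive involution $*$ of $\mathrm M_2(M)$, and we take $B=\{x:x^*=\operatorname{adj}(x)\}$. Put $\nu(r)=\nrd(r)$ and $\nu(Jr)=\beta\nrd(r)$, modulo squares. For $\ell$ ramified in $M$, let $q_\ell$ be the factor at $\ell$ when $\disc M$ is written as a product of prime discriminants. Then $\sqrt{q_\ell}\in F_M$, $q_3=-3$, and $q_2\in\{-4,8,-8\}$.

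\begin{lemma}\label{L:genus}
\begin{enumerate}
\item[(a)] The group $\Gamma$ lies in some $\cA(\Lambda)$ if and only if $v_\ell(\nu(\gamma))$ is even for all $\gamma\in\Gamma$ when $\ell$ is inert in $M$, and for all linear $\gamma\in\Gamma$ when $\ell$ is split.
\item[(b)] In that case, $\kappa(\gamma)$ multiplies $\sqrt{q_\ell}$ by $(\nu(\gamma),-d)_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign and rational squares, $\nu(\gamma)$ is the determinant of a matrix of $\gamma$. Assertion (a) is local, and any given lattice works at almost all primes. A finite group acting on the tree of $\PGL_2$ of a local field fixes a vertex exactly when it preserves the two types of vertices, that is, when all determinants have even valuation. This is automatic at ramified primes, since $\nu(\gamma)$ is rational. At a split prime there are two trees, which antilinear elements exchange, so it suffices that the linear part fix a vertex in one of them.

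For (b), comparing indices gives $\mathrm{Norm}(\mathfrak a_\gamma)=|\nu(\gamma)|$ modulo squares. By genus theory, $\Art(\mathfrak a)$ acts on $\sqrt{q_\ell}$ by $(\mathrm{Norm}(\mathfrak a),-d)_\ell$, while $c$ acts by $(-1,-d)_\ell$. Finally, $\nu(\gamma)<0$ exactly when $\gamma$ is antilinear.
\end{proof}

\section{Classification: rational forms in type $\ty N$}\label{S:forms}

In this section $\Gamma$ is the component group of a candidate of type $\ty N$, and $H$ is its linear part. A \emph{model} of $\Gamma$ over $M$ is a finite subgroup of $\GaL_3(M)$ whose image in $\PGaL_3(\C)$ is conjugate to $\Gamma$. We write $Q_{4n}$, $2T$, $2O$ for the binary dihedral, tetrahedral, and octahedral groups.

\begin{lemma}\label{L:rigid}
Of the $63$ groups $H$, exactly $14$ are flexible and $49$ are rigid. A rigid $H$ is conjugate into $\PGL_3(M)$ for exactly one imaginary quadratic field $M$.
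\end{lemma}

\begin{proof}
The elements of a flexible $H$ have order $1,2,3,4$, or $6$. This leaves the 11 crystallographic subgroups of $\SO(3)$ and the subgroups $Q_8,Q_{12},2T$ of $\SU(2)$.

One field $M$ is provided by (N1) or (N2). If there are two, the conjugacy class of the inclusion $H\to\PGL_3(\C)$ is fixed by two distinct subgroups of index 2 in $\Aut(\C)$, hence by $c$. So $H$ commutes with an antiunitary element $\tau$, which we may take of 2-power order. If $\tau^2=1$, then $\tau$ is a real structure and $H$ is conjugate into $\SO(3)$. Otherwise some power of $\tau$ is a linear involution. Then $H\subset 1\oplus\Un(2)$ has real character, so it is conjugate into $1\oplus\mathrm O(2)$ or $1\oplus\SU(2)$. In each case $H$ is flexible.
\end{proof}

\subsection{Groups fixing a line}

By its action on $\Hom(\C,\C^2)$, the stabilizer of $\C\oplus\C^2$ in $\PSU(3)\rtimes\cyc2$ is the group $\GaU(2)$ of unitary and antiunitary maps of $\C^2$. Likewise, a finite subgroup of $\PGaL_3(M)$ that fixes a line of $M^3$ embeds in $\GaL_2(M)$. This applies whenever the subgroup commutes with a linear involution.

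Identify $\C^2$ with Hamilton's quaternions, with $\C$ acting on the left. For unit quaternions $l,r$, write $[l,r]$ for $x\mapsto lxr^{-1}$. Linear elements of $\GaU(2)$ have the form $[u,r]$ and antilinear ones the form $[uj,r]$, with $u\in\Un(1)$. Conjugation by a scalar brings any one antilinear element to the form $[j,r]$. Since $[uj,r]^2=[-1,r^2]$, this element is an involution exactly when $r$ has order 4. A bar denotes the image in $\SO(3)$ under $[l,r]\mapsto\pm r$.

\begin{lemma}\label{L:involution}
\begin{enumerate}
\item[(a)] Every finite $H\subset\Un(2)$ is normalized by an antiunitary involution.
\item[(b)] Suppose that $\Gamma\subset\GaU(2)$, that the traces of $H$ lie in an imaginary quadratic field, and that $\Gamma\setminus H$ is nonempty and contains no involution. Then there is $\sigma\in\Gamma\setminus H$ with $\sigma^2=-1$ or $\sigma^4=-1$, such that the image of $\langle\sigma^2\rangle$ has odd index in $\overline H$.
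\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $H=\{[u,r]:r\in R,\ u\in\chi(r)\}$ for finite groups $R\subset\SU(2)$ and $U_0\subset\Un(1)$ and a homomorphism $\chi\colon R\to\Un(1)/U_0$. Each finite $R$ is normalized by an element $r_0$ of order 4 that inverts $R^{\rm ab}$. For cyclic or binary dihedral groups in standard position, take $j$ or $i$ respectively. For $2T$ take $r_0\in2O\setminus2T$, and in the remaining cases take $r_0\in R$. Then $[j,r_0]$ normalizes $H$.

(b) We may replace $\Gamma$ by a Sylow 2-subgroup. The antilinear elements map onto $\overline\Gamma$ or onto the complement of a subgroup of index 2, and this image contains no involution. Dihedral groups are generated by involutions. So either $\overline\Gamma=1$, and $\sigma^2=-1$ for any antilinear $\sigma$, or $\overline\Gamma$ is cyclic of order at least 4, generated by the image of some $\sigma=[uj,r]$. In the latter case $\sigma^2$ has real, hence rational, trace. This forces $r^2$ to have order 4, so $\sigma^4=-1$.
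\end{proof}

Write $\Gamma=\langle H,\sigma\rangle\subset\GaU(2)$. Suppose that $V\subset\C^2$ is an $H$-stable $M$-structure with $\sigma V=\lambda V$, $\lambda\in\C^\times$. Then $b=|\lambda|^2$ is rational, because $\sigma^2V=V$. Since $\sigma(zV)=\bar z\lambda V$, we find that
\begin{equation}\label{E:b}
\text{$\Gamma$ preserves a multiple of $V$}\iff\text{$b$ is a norm from $M$.}
\end{equation}
If $H$ is nonabelian, all $H$-stable $M$-structures are proportional. In that case $\lambda$ always exists, and \eqref{E:b} decides whether $\Gamma$ is conjugate into $\GaL_2(M)$.

We compute $b$ as follows. Let $B\simeq(-d,-m)$ be a rational form of the quaternions such that $H$ consists of maps $x\mapsto axr$ with $a\in M$ and $r\in B$. Choose $x_0$ with $x_0^{-1}Mx_0\subset B$ and put $V=x_0B$. Then $V$ is stable under left multiplication by $\sqrt m\,uj$ for some $u\in\Un(1)$. Hence, modulo squares,
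\begin{equation}\label{E:mn}
b=m\nrd(r_0)\qquad\text{if }\sigma=[j,r]\text{ with }r\in\R r_0,\ r_0\in B.
\end{equation}

\begin{table}[ht]
\small
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
d&H&\text{generators}&B&m&\sigma\text{ excluded}&\sigma\text{ allowed}\\\hline
1&\cyc4\times\sym3&[i,1],[1,\omega],[1,j]&\Q[\omega,j]&3&[j,1]&[j,i]\\
1&\cyc3\rtimes\cyc8&[1,\omega],[\zeta,j]&\Q[\omega,\sqrt2j]&1&[j,i]&[j,1]\\
3&\cyc3\times\dih4&[\omega,1],[1,i],[i,j]&\Q[i,\sqrt3j]&1&[j,\zeta]&[j,1]\\
3&\cyc3\times Q_8&[\omega,1],[1,Q_8]&\Q[i,j]&2&[j,1]&[j,\zeta]\\
3&\cyc3\times 2T&[\omega,1],[1,2T]&\Q[i,j]&2&[j,1]&[j,\zeta]\\
3&G_4&[\chi(r),r],\ r\in2T&\Q[i,j]&2&\text{none}&[j,\zeta]\\\hline
\end{array}
\]
\caption{Extensions $\langle H,\sigma\rangle$. Here $\omega=e^{2\pi i/3}$, $\zeta=e^{2\pi i/8}$, and $\chi$ is a cubic character of $2T$.}\label{Tab:five}
\end{table}

\begin{proposition}\label{P:reducible}
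Let $\Gamma\subset\GaU(2)$. Suppose that the traces of $H$ generate $M=\Q(\sqrt{-d})$, $d\in\{1,2,3\}$, and that $H$ is conjugate into $\GL_2(M)$. Then $\Gamma$ is conjugate into $\GaL_2(M)$ if and only if it is not one of the five excluded groups of Table~\ref{Tab:five}.
\end{proposition}

\begin{proof}
We may assume that $\Gamma=\langle H,\sigma\rangle\ne H$. Suppose first that $H$ is abelian. There is a basis of $H$-eigenvectors that either is fixed by $\sigma$ or has the form $e,\sigma e$. If the eigenvalues of $H$ lie in $M$, its $M$-span is $\Gamma$-stable.

Otherwise $H$ generates a field $M'$, equal to $\Q(\zeta_8)$ or $\Q(\zeta_{12})$, which we take as our $M$-structure. In the first case we represent $\sigma$ by complex conjugation on $M'$. In the second we represent it by $x\theta$, where $\theta$ is the other automorphism of $M'$ that is nontrivial on $M$, and $x\theta(x)=\sigma^2$. Such an $x$ exists by the Hasse norm theorem and the product formula: $\sigma^2$ is a unit of the imaginary quadratic field $M'^{\theta}$, and only one prime of that field ramifies in $M'$.

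Now let $H$ be nonabelian, and suppose that $b$ is not a norm. As $b>0$ and only one prime ramifies in $M$, there is an inert prime $p$ with $v_p(b)$ odd. The map $\lambda^{-1}\sigma$ preserves $V$ and has square $b^{-1}\sigma^2$. It therefore takes an $H$-stable lattice in $V\otimes\Q_p$ to a non-homothetic one. So $H$ is reducible modulo $p$, and has a normal Sylow $p$-subgroup $P\neq1$ with abelian quotient. Only 2 and 3 can divide $\#H$, so $(d,p)$ is $(1,3)$ or $(3,2)$.
\begin{itemize}
\item If $(d,p)=(1,3)$, then $P$ has order 3 and its centralizer in $\GL_2(M)$ is $\Q(\zeta_{12})^\times$. So $H$ is generated by $P$, scalars, and an element that inverts $P$ and has scalar square. Since the character of $H$ is irrational, $H$ is in one of the first two rows.
\item If $(d,p)=(3,2)$, then $P$ is nonabelian, for otherwise $H$ would be abelian. Its character is rational, so $P$ is $\dih4$ or $Q_8$, and its centralizer is scalar. This gives the last four rows.
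\end{itemize}
Write $\sigma=[j,r]$. The image of $r$ in $\SO(3)$ normalizes $\overline H$, has its square in $\overline H$, and matters only modulo $\overline H$. Up to conjugacy, this leaves $r\in\{1,i\}$ in the first two rows and $r\in\{1,\zeta\}$ in the others. Here we use that in the third row $r$ must normalize $\langle i\rangle$. In the last row, $[j,1]$ does not normalize $H$. All the other choices give extensions of degree 2. By \eqref{E:mn}, $b$ equals $p$ modulo squares for the excluded $\sigma$, and is a square for the allowed $\sigma$.
\end{proof}

\begin{remark}\label{R:five}
The five excluded groups are candidates, and their linear parts are pairwise nonisomorphic. Each has the central involution $-1\in\Un(2)$. So none is conjugate into any $\PGaL_3(M)$, and none is a Sato--Tate group.

Three of the cases can be checked directly. In the first, fourth, and fifth rows, the $\Q$-span of the excluded group is $(-1,-3)\otimes(-1,-1)$. This algebra is not split, so it cannot act on the four-dimensional space $\Hom(E,S)_\Q$ attached to a threefold $E\times S$.

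All but the fourth row give maximal groups in \cite[Table~2]{FKS19}. They are the four cases that \cite{FKS19} treats by letting complex conjugation act through $g\mapsto\delta^{-1}\bar g\delta$, where $\delta=\operatorname{diag}(p,1)$. That map is not an involution, so it does not define a Galois action.
\end{remark}

\subsection{Rigid groups}

We need a remark on monomial groups. Suppose that $\Gamma$ permutes three independent lines transitively. Then $\Gamma\subset T\rtimes(\sym3\times\langle c\rangle)$, where $T$ is the diagonal torus of $\PGL_3(\C)$. Put $A=\Gamma\cap T$ and $S=\Gamma/A$, and let $\Pi$ be the fundamental group of $T/A$. We have $H^1(S,T/A)=H^2(S,\Pi)$. This group vanishes, because $\alt3$ is normal in $S$ of 2-power index and $\Pi^{\alt3}=0$. Hence
\begin{equation}\label{E:monomial}
\text{$\Gamma$ is conjugate to $A\rtimes S$, with $\alt3\subseteq S\subseteq\sym3\times\langle c\rangle$.}
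\end{equation}

\begin{proposition}\label{P:rigidmodels}
Let $\Gamma$ be rigid with field $M$, and not excluded.
\begin{enumerate}
\item[(a)] The group $\Gamma$ has a model $\tilde\Gamma$ over $M$ that either has linear part $G_{24}$ or has the form $P\tilde\Gamma_1$. Here $P$ is linear, nilpotent, and normal; $\tilde\Gamma_1$ fixes a line of $M^3$; and the image of $\tilde\Gamma_1$ contains an antilinear involution if $\Gamma$ does.
\item[(b)] Every rigid $H$ is the linear part of a non-excluded group that contains an antilinear involution.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In case (N1), use Proposition~\ref{P:reducible} and take $P=1$. In case (N2) there is a model. If it fixes a line, take $P=1$. If it permutes three lines transitively and the exponent of $A$ divides $\#\cO^\times$, use \eqref{E:monomial}, with $P$ diagonal and $\tilde\Gamma_1=S$. This covers the two monomial groups.

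Let $\Gamma\subseteq\mathrm{AGL}_2(\F_3)$, and let $H_0$ be its group of translations.
\begin{itemize}
\item If $H_0=1$, then $H$ embeds in $\SL_2(\F_3)$. Either it has a unique involution, or it has order 3 and, being rigid, is generated by a reflection. In both cases $\Gamma$ fixes a line of $M^3$.
\item If $\#H_0=3$, then $\Gamma$ permutes the three eigenlines of $H_0$, which are defined over $M$. The diagonal part has exponent dividing 6, so the previous paragraph applies.
\item If $\#H_0=9$, take $P$ of order 27, and let $\tilde\Gamma_1$ lie over the stabilizer of the origin. This stabilizer commutes with the involution $-1\in\SL_2(\F_3)$.
\end{itemize}

Finally let $\Gamma\subseteq\PGL_2(\F_7)$. If $7\nmid\#H$, then $H$ lies in a copy of $\sym4$ and is flexible. So either $H=\mathrm{PSL}_2(\F_7)$, or $\Gamma\subseteq\cyc7\rtimes\cyc6$. In the latter case take $P=\cyc7$; the group $\cyc6$ preserves the unique $M$-rational eigenline of its subgroup of order 3.

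(b) If $H$ fixes a line of $M^3$, apply Lemma~\ref{L:involution}(a). Should this give an excluded group, take instead the allowed group in the same row, which also contains some $[uj,r]$ with $r$ of order 4. In the case \eqref{E:monomial}, adjoin $c$. If $\#H_0=9$, note that every subgroup of $\SL_2(\F_3)$ is normalized by an involution of determinant $-1$. In the last case use $\dih7$, $\cyc7\rtimes\cyc6$, or $\PGL_2(\F_7)$.
\end{proof}

\subsection{Flexible groups}

For $R=Q_8,Q_{12},2T$, put $\Gamma_R=\langle[1,R],[j,1]\rangle$. Recall also the following subgroups of $\SO(3)\times\langle J\rangle$ from \cite{FKRS12}. The groups $J(T)$, $J(O)$, $J(D_6)$ are direct products with $\langle J\rangle$. The groups $D_{6,1}$, $D_{6,2}$, $O_1$ project isomorphically onto $\dih6$, $\dih6$, $\sym4$, and have linear parts $\dih3$, $\cyc6$, $\alt4$ respectively.

\begin{definition}\label{D:special}
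A candidate is \emph{$2$-special} if it has type $\ty K$ or $\ty L$ with $G_2\in\{J(T),J(O)\}$, or type $\ty N$ with $\Gamma\in\{\Gamma_{Q_8},\Gamma_{2T}\}$. It is \emph{$3$-special} if it has type $\ty K$ or $\ty L$ with $G_2\in\{D_{6,2},J(D_6)\}$, or type $\ty N$ with $\Gamma=\Gamma_{Q_{12}}$.
\end{definition}

\begin{proposition}\label{P:flexiblemodels}
The groups $\Gamma_{Q_8}$ and $\Gamma_{2T}$ have models over $\Q(i)$ and over $\Q(\sqrt{-2})$, and $\Gamma_{Q_{12}}$ has a model over $\Q(\sqrt{-3})$. Every other flexible $\Gamma$ has a model over $\Q(\sqrt{-p})$ for infinitely many primes $p\equiv3\pmod4$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{E:mn}, since $(-1,-1)\simeq(-2,-1)$ and $\Q[Q_{12}]=(-3,-1)$. If $H$ is $\alt4$ or $\sym4$, then \eqref{E:monomial} gives a model over every $M$. Otherwise $H$ is $1$, $\cyc3$, or $\sym3$, or it contains an involution central in $\Gamma$. In each case we may assume that $\Gamma\subset\GaU(2)$, with $H$ in $\mathrm O(2)$ or $\SU(2)$. We treat $\Gamma=\langle H,\sigma\rangle\neq H$; the same constructions give models of $H$.

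Suppose that $H\subset\mathrm O(2)$ contains a reflection. If $H$ is abelian, its eigenvalues are $\pm1$, and we take an eigenbasis as in Proposition~\ref{P:reducible}. If $H=\dih n$ with $n\in\{3,4,6\}$, we may take $\sigma=gc$ with $g\in\dih{2n}$. On an $H$-stable $\Q$-structure, $g$ is a rational matrix divided by $1$, $\sqrt2$, or $\sqrt3$. So \eqref{E:b} applies when $p\equiv23\pmod{24}$.

Suppose that $H=[1,R]$ and $\sigma=[j,r]$. If $r\in\pm R$, then $R$ is cyclic, since $\Gamma$ is not special. We use \eqref{E:mn} with $B=(-p,-1)$ and $p\equiv11\pmod{12}$; this algebra contains $\Q(i)$ and $\Q(\omega)$. If $r\notin\pm R$, the list of finite subgroups of $\SU(2)$ leaves two cases up to conjugacy.
\begin{itemize}
\item $R\subseteq2T$ and $r\in2O\setminus2T$. Take $B=(-1,-1)\simeq(-p,-2)$ with $p\equiv3\pmod 8$; here $\nrd(r_0)=2$.
\item $R\subseteq Q_{12}$ and $r\in Q_{24}\setminus Q_{12}$. Take $B=(-1,-3)\simeq(-p,-3)$ with $p\equiv7\pmod{12}$; here $\nrd(r_0)=3$.
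\end{itemize}
In both cases $b$ is a square.
\end{proof}

\section{Realization}\label{S:realization}

Until Theorem~\ref{T:main}(c) is proved, $\cG$ denotes the set of the 405 candidates that are not excluded. By Remark~\ref{R:five}, it contains every $\cG(k)$.

\subsection{Upper bound}

\begin{proposition}\label{P:upper}
Every $G\in\cG(k)$ is $k$-admissible. At most $356$ groups are $k$-admissible, with equality when $k=\Q$.
\end{proposition}

\begin{proof}
If $G$ is rigid, the CM field must be $M(G)$. An element of $G_k$ acts linearly exactly when it fixes this field, which gives the first condition.

If $G$ is special, the threefold has a factor over $k$ that is geometrically isogenous to the square of a curve with CM by some $M=\Q(\sqrt{-d})$. By Proposition~\ref{P:lattice}, the component group of this surface satisfies \eqref{E:kappa}, and Lemma~\ref{L:genus} applies to it.

For $J(T)$, $J(O)$, $\Gamma_{Q_8}$, $\Gamma_{2T}$, this group contains $J$, and $B=(-1,-1)$ is ramified at $\ell=2$. For $\Gamma_{Q_{12}}$ it contains $J$, and $B=(-1,-3)$ is ramified at $\ell=3$. In both cases $(\nu(J),-d)_\ell=(\beta,-d)_\ell=-1$. So $\ell$ is not split in $M$, and by Lemma~\ref{L:genus}(a) it is not inert. By Lemma~\ref{L:genus}(b), $\kappa(J)$ moves $\sqrt{q_\ell}$. Hence $\sqrt{q_\ell}\notin k$, which gives $\zeta_8\notin k$ or $\zeta_3\notin k$ respectively.

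For $D_{6,2}$ and $J(D_6)$, the involution in the linear subgroup $\cyc6$ is represented by some $r\in B$ with $r^2=-3$. So 3 ramifies in $M$, by Lemma~\ref{L:genus}(a). The group also contains $Js$ and $Jrs$, where $s$ anticommutes with $r$. After exchanging these and rescaling, we have $s^2=-m$ with $m$ an integer prime to 3. Then $B=(-3,-m)$, and
\[
(\nu(Js),-d)_3=(-3,-m)_3\,(m,-d)_3=\Bigl(\frac{-m}3\Bigr)\Bigl(\frac m3\Bigr)=-1.
\]
Hence $\sqrt{-3}\notin k$.

For each of the 49 rigid groups $H$, at most one of $H$ and its extension from Proposition~\ref{P:rigidmodels}(b) is admissible. This leaves at most $405-49=356$ groups. For $k=\Q$, the only inadmissible groups are the 49 rigid inner ones.
\end{proof}

\subsection{Lower bound}

\subsubsection{The diagonal product $\Un(1)_3$}

\begin{proposition}\label{P:typeN}
A candidate $G$ of type $\ty N$ lies in $\cG(k)$ if and only if $G=\ST(\cW)$ for a descent group $\cW$ over $k$ whose CM field $M$ satisfies \eqref{E:star}.
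\end{proposition}

\begin{proof}
Suppose first that $\cW$ is $\cW(\Lambda,\Gamma)$ or has the form \eqref{E:twist}, and that $\Gamma$ fixes a line of $V$. Then $\Gamma$ embeds in $\GaL(V')$ for a plane $V'$. Also $H$ lifts to $\GL(\Lambda)$, so $\overline N=H$, and $C(\cW)=\PP(V'\otimes_M\Qbar)/H$. We claim that this conic has a $k$-point exactly when \eqref{E:star} holds.

If $\Gamma=H$, or if $\Gamma$ contains an antilinear involution, the conic is dominated by $\PP^1_k$. Otherwise take $\sigma$ as in Lemma~\ref{L:involution}(b). Let $C'$ be $\PP(V'\otimes_M\Qbar)/\langle\sigma^2\rangle$, with the $k$-structure defined by $\sigma$. It maps to $C(\cW)$ with odd degree, so the two conics are split together. Moreover $C'$ is the projective line of an $M$-plane on which $\sigma^2=-1$. This plane is $V'$ if $\sigma^2=-1$, and the $(-1)$-eigenspace of $\sigma^2$ on $\operatorname{Sym}^2V'$ if $\sigma^4=-1$. So $C'$ is the conic of $(-d,-1)$, and the claim follows.

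To prove necessity, suppose that $G\in\cG(k)$ and that the first two alternatives in \eqref{E:star} fail. A Sylow 2-subgroup of $\Gamma$ then has a central linear involution, so it fixes a line. By the claim, $(-d,-1)$ splits over an extension of $k$ of odd degree, hence over $k$.

To prove sufficiency, let $\Gamma$ first be rigid. Then $M$ has class number one, and we may use \eqref{E:twist} with the model from Proposition~\ref{P:rigidmodels}(a). If the model is $P\tilde\Gamma_1$, apply the claim and Lemmas~\ref{L:hilbert} and \ref{L:conic} to $\tilde\Gamma_1$, and then Lemma~\ref{L:nilpotent}. If its linear part is $G_{24}$, we argue as in \cite[\S4.2]{FKS19}. By the Chevalley--Shephard--Todd theorem, the invariants form a graded polynomial ring, and so does any $k$-form of this graded ring. Thus $Y$ is rational.

Now let $\Gamma$ be flexible, and take $\cW=\cW(\Lambda,\Gamma)$. The group $\kappa(H)$ is killed by 3, since $\mathfrak a_g^3=(\det g)$. If $H$ is $\alt4$ or $\sym4$, its normal four-group therefore lies in $\overline N$, and has nilpotent preimage in $N$. By Lemma~\ref{L:nilpotent} we may replace $\Gamma$ by the normalizer of a Sylow 3-subgroup, which is a complement to the four-group. After this reduction, $\Gamma$ fixes a line unless $\#H\le3$. The case $\#H\in\{1,3\}$ divides as follows.
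\begin{itemize}
\item If $d=3$, an eigenbasis as in Proposition~\ref{P:reducible} gives a model fixing a line, and we use \eqref{E:twist}.
\item If $d\ne3$ and $\overline N=1$, Lemma~\ref{L:conic}(b) applies.
\item If $d\ne3$ and $\#\overline N=3$, then $N$ has a unique subgroup of order 3, and $\Gamma$ preserves its fixed line.\qedhere
\end{itemize}
\end{proof}

A rigid group in $\cG$ has a descent group over $k$ exactly when it is $k$-admissible, by Proposition~\ref{P:rigidmodels} and \eqref{E:twist}. This proves Theorem~\ref{T:rigid}.

\subsubsection{Semisimple identity components}

\begin{proposition}\label{P:semisimple}
Let $G$ be a Sato--Tate group in dimension at most $2$, or a candidate, with $G^0$ semisimple. For every number field $L$, there is $A/\Q$ with $\ST(A)=G$ whose endomorphism field is linearly disjoint from $L$.
\end{proposition}

\begin{proof}
For $\USp(2g)$, take any variety over $\Q$ with geometric endomorphism ring $\Z$. For $\SU(2)^g\rtimes S$ with $S\subseteq\sym g$, choose an \'etale $\Q$-algebra with Galois group $S$ and splitting field disjoint from $L$. Take the Weil restriction of an elliptic curve over it whose conjugates are non-CM and pairwise nonisogenous. This holds if, on each field factor, $j$ is nonintegral at exactly one prime, and these primes lie over distinct totally split rational primes.

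For type $\ty M$, and for $E_n$ and $J(E_n)$ with $n\le3$, the component group is the projective image of a finite solvable subgroup of $\GL_g(\Z)$. Realize this subgroup as a Galois group disjointly from $L$, and twist the $g$-th power of a non-CM curve, as in \cite[\S2.3]{FKS19}. Types $\ty C$ and $\ty I$ are products of a surface and a general elliptic curve.

There remain $E_{2m}$ and $J(E_{2m})$ for $m=2,3$. Put $e=1,3$ respectively, and identify $\Q^2$ with $\Q(\sqrt{-e})$. The component group $\Gamma\subset\PGL_2(\Q)$ is generated by multiplication by $1+i$ or $2+\omega$, together with the conjugation $s_0$ in the dihedral case.

The curve $X_0(m)$ has a coordinate $h$ in which the Fricke involution is $h\mapsto m^{12/(m-1)}/h$. The numerator is a square. So over any quadratic field $\Q(\sqrt t)$ there is a non-CM curve $E$ that is $m$-isogenous to its conjugate. Let $\cW\subset W(E^2)$ consist of the pairs $(\sigma,f)$ with $\deg f=1$ and image in $\Gamma$. This is a descent group over $\Q$ with image $\Gamma$. The character $|\det|\colon\Gamma\to\{1,m\}$ cuts out $K_0=\Q(\sqrt t)$.

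The map $z\mapsto(z/\bar z)^m$ identifies $\PP^1/\cyc m$ with the conic $x^2+ey^2=1$. The generator of $\cyc{2m}$ acts on it by $-1$, and $s_0$ acts by $y\mapsto-y$. Thus $C(\cW)$ is dominated by $x^2+ey^2=t$. Take $t$ to be a large prime congruent to 1 modulo 12, and apply Lemmas~\ref{L:conic} and \ref{L:hilbert}.
\end{proof}

\subsubsection{All types}

\begin{proposition}\label{P:lower}
For every $k$, the map $G\mapsto G^{\rm in}$ sends $\cG(k)$ onto the set of the $128$ inner groups.
\end{proposition}

\begin{proof}
Proposition~\ref{P:semisimple} handles the semisimple types. It also handles $\ty D,\ty F,\ty J$: take a product with a curve over $\Q$ having CM by $\Q(i)$, and use $L=k(i)$. In types $\ty B,\ty G,\ty H$ the only inner group is connected, so the base change of any example over $\Q$ will do (see \cite[\S4.2]{FKS19}).

For $\ty K$ and $\ty L$, each of the 11 subgroups of $\PSU(2)$ is the image of a $c$-stable finite subgroup $R\subset\GL_2(M)$ with $d\in\{1,3\}$. One may take a monomial group, $G_4$, or $G_8$. Form \eqref{E:twist} with $\tilde\Gamma=R$ if $M\subseteq k$, and with $\tilde\Gamma=R\rtimes\langle c\rangle$ otherwise. This descent group has a section, so $Y$ is rational. Apply Lemma~\ref{L:hilbert} with $L=k(\sqrt{-11})$. Then multiply by a curve over $\Q$ without CM, or with CM by $\Q(\sqrt{-11})$.

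In type $\ty N$, each $H$ has an extension that contains an antilinear involution and has a model over a field $M$ of class number one. For rigid $H$ this is Proposition~\ref{P:rigidmodels}. For $H\subset\SO(3)$, which is conjugate into $\SL_3(\Z)$, take $H\times\langle c\rangle$. For the other three groups take $\Gamma_R$. By Proposition~\ref{P:typeN}, $H$ occurs over $k$ if $M\subseteq k$, and the extension occurs otherwise.
\end{proof}

\subsection{Attaining the upper bound}

Call a group \emph{available over $k$} if, for every finite $L/k$, it is a Sato--Tate group over some finite extension of $k$ linearly disjoint from $L$. Call it \emph{free} if, for every number field $L$, it is realized over some number field by a variety whose endomorphism field is linearly disjoint from $L$ over $\Q$.

Subgroups of finite index in a free group are free, and free groups are available over every $k$. By Lemma~\ref{L:hilbert}, to prove freeness it suffices to find descent groups with $K_0$ linearly disjoint from $L$. Below, $L$ is Galois over $\Q$ and contains $k$ and $F$, and $p,p'$ are distinct primes unramified in $L$.

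\subsubsection{Simple factors}

\begin{lemma}\label{L:free}
The groups $N(\Un(1))$, $F_{ac}$, $\langle abc,s\rangle$, and $N(\Un(3))$ are free.
\end{lemma}

\begin{proof}
For the first three groups let $g=1,2,3$, and take $p\equiv2g+1\pmod{4g}$. The subfield $Z\subseteq\Q(\zeta_p)$ of degree $2g$ is a cyclic CM field. Its Hilbert class field $F_Z$ is unramified outside $p$, hence linearly disjoint from $L$. Let $X$ be simple with CM by $\cO_Z$. The group $W(X)$ acts on $Z$ through the whole of $\Gal(Z/\Q)$.

Fix a polarization. The polarized isomorphisms over $G_{F_Z}$ form a descent group $\cW_0$ over $F_Z$, by \cite[\S15.3, Main Theorem~1]{Shi98}. The preimage of $G_{F_Z}$ in $W(X)$ is $Z^\times\cW_0$, and its quotient by $\cW_0$ is the torsion-free group $Z^\times/\mu(Z)$. So $\cW_0$ is the largest compact subgroup of this preimage, and is normal in $W(X)$.

Let $\sigma\in G_\Q$ restrict to a generator of $\Gal(Z/\Q)$. Then ${}^\sigma\!X$ is an ideal transform of $X$, so there is an isogeny ${}^\sigma\!X\to X$ whose degree is the norm of an ideal of $Z$. This degree is a local norm away from $p$. By the product formula and the Hasse norm theorem, it is the norm of an element. So there is $w=(\sigma,f)\in W(X)$ with $\deg f=1$.

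Some power of $w$ lies over $G_{F_Z}$. Its class in $Z^\times/\mu(Z)$ is Galois invariant and has norm 1, so it is trivial. Thus $\langle\cW_0,w\rangle$ is a descent group with $\Gamma=\Gal(Z/\Q)$ and $K_0\subseteq F_Z$.

For $N(\Un(3))$, take $M=\Q(\sqrt{-p})$ with $p\equiv3\pmod4$, and put $k_0=\Q(j(E))$. Consider the coarse moduli space over $k_0$ of principally polarized threefolds with a Rosati-stable subring that is isomorphic to $\cO$ and has signature $\{2,1\}$. It is normal, and it has the rational point given by $E^3$ with the subring $\{(\alpha,\alpha,\bar\alpha)\}$. The component through this point is therefore geometrically irreducible. Its geometric generic point has endomorphism algebra $M$ \cite[Theorem~5]{Shi63}.

Map this component generically finitely to $\mathbb A^2$. Outside a thin subset of $\mathbb A^2(k_0)$, the fiber is irreducible over $LF_M$, and specialization preserves the geometric endomorphism algebra \cite[\S1]{Noo95}. We obtain a polarized $X$ with $D=M$, whose field of moduli $k_1$ over $k_0$ is linearly disjoint from $LF_M$. Its descent group has $\Gamma=\Gal(M/\Q)$ and $K_0=k_1M$.
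\end{proof}

\subsubsection{Squares of CM curves}

\begin{lemma}\label{L:surfaces}
Each of the $32$ groups with identity component $\Un(1)_2$ is available over $k$, except for $J(T),J(O)$ when $\zeta_8\in k$, and $D_{6,2},J(D_6)$ when $\zeta_3\in k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the component group and $\overline\Gamma$ its image in $\SO(3)$. It suffices to embed $\Gamma$ in some $\cA(\Lambda)$ so that $\kappa(\Gamma)$ and $G_k$ have the same image in $\Gal((F_M\cap L)/\Q)$. Indeed, the compositum of $k$ with the fixed field of $\kappa(\Gamma)$ is then linearly disjoint from $L$ over $k$ and satisfies \eqref{E:kappa}, so Lemma~\ref{L:hilbert} applies.

For $J(T)$ and $J(O)$, take $B=(-1,-1)$ and $d\in\{1,2\}$ with $\sqrt{-d}\notin k$. Lemma~\ref{L:genus}(a) applies, and $F_M=M$. For the other groups we make the following choices.
\[
\small
\begin{array}{|l|l|c|c|l|}\hline
\text{group}&\text{field}&B&d&\text{primes}\\\hline
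\overline\Gamma\subseteq\dih2&&(-1,-p)&p&p\equiv3\ (4)\\
\overline\Gamma\subseteq\dih3&&(-3,-p)&p&p\equiv11\ (12)\\
T,\ O_1&&(-1,-1)&p&p\equiv3\ (8)\\\hline
\overline\Gamma=\cyc4,\dih4&&(-1,-p)&2p&p\equiv7\ (8)\text{ if }\sqrt2\in k,\text{ else }p\equiv3\ (8)\\
O&&(-1,-1)&2p&p\equiv7\ (8)\text{ if }\sqrt2\in k,\text{ else }p\equiv3\ (8)\\\hline
\overline\Gamma=\cyc6,\dih6&\zeta_3\notin k&(-3,-p)&3p&p\equiv5\ (12)\\
\overline\Gamma=\cyc6&\zeta_3\in k&(-3,-p)&3pp'&p\equiv p'\equiv5\ (12)\\
D_6&\zeta_3\in k&(-3,-1)&3p&p\equiv1\ (12)\\
D_{6,1}&\zeta_3\in k&(-3,-1)&3p&p\equiv5\ (12)\\\hline
\end{array}
\]
In each row, $B$ has one finite ramified prime, and this prime does not split in $M$. So $M$ embeds in $B$. We embed $\overline\Gamma$ in $B^\times/\Q^\times$ in the standard way. Modulo squares, the reduced norms are generated by $2,m$ for $\dih4$ in $(-1,-m)$, by $3,m$ for $\dih6$ in $(-3,-m)$, and by $m$ for their subgroups $\dih2$ and $\dih3$. On $\sym4$ in $(-1,-1)$, the norm is 1 on $\alt4$ and 2 elsewhere. In the last row we take the linear part to be the copy of $\dih3$ of norm 1.

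The condition of Lemma~\ref{L:genus}(a) then holds in every row. The only point to note is the third row, where 2 is inert, and antilinear elements have $\nu=2\beta$ with $v_2(\beta)$ odd.

The field $F_M\cap L$ is unramified at $p$. The inertia groups above $p$ generate a subgroup containing $\Cl(M)^2$, so $F_M\cap L$ lies in the genus field. It is therefore $\Q$, $\Q(\sqrt2)$, or $\Q(\sqrt{-3})$ in the three blocks of the table. We compute the action of $\Gamma$ on it by Lemma~\ref{L:genus}(b), noting that $(\beta,-d)_\ell=-1$ exactly when $B$ is ramified at $\ell$.

In the second block, $(2,-d)_2=(p,-d)_2=(\frac2p)$. The action is trivial if $p\equiv7\pmod8$. Otherwise it is nontrivial on any element lying over a rotation of order 4.

In the third block, $(3,-d)_3$ equals $-1,1,1,-1$ in the four rows. In the first of these, any element lying over a rotation of order 6 acts nontrivially. In the other three the action is trivial; for the last row, note that antilinear elements have $\nu=3\beta$. In each case the action agrees with that of $G_k$.
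\end{proof}

\subsubsection{Split products}

\begin{lemma}\label{L:product}
Let $G_1$ be $\SU(2)$ or $N(\Un(1))$, and let $G_2$ be a group in dimension at most $2$ that is available over $k$. Every subgroup $G$ of finite index in $G_1\times G_2$ that surjects onto $G_2$ is available over $k$.
\end{lemma}

\begin{proof}
Realize $G_2$ by $A_2/k_2$, with $k_2/k$ linearly disjoint from $L$, and let $K_2$ be its endomorphism field. Realize $G_1$ by $A_1/k_1$ whose endomorphism field $K_1$ is linearly disjoint from $K_2L$ over $\Q$. We may assume that $A_1$ is not geometrically a factor of $A_2$; in the CM case this is automatic. Then
\[
\Gal(K_1K_2L/k_1k_2)=\pi_0(G_1)\times\Gal(K_2L/k_2).
\]
The preimage of $\pi_0(G)$ surjects onto the second factor. So its fixed field is linearly disjoint from $L$ over $k$, and over this field $A_1\times A_2$ has group $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:admissible}]
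The first assertion is in Proposition~\ref{P:upper}. For the second, we check that every $k$-admissible group is available over $k$.

For semisimple identity components, for type $\ty B$, and for subgroups of $F_{ac}$ and $\langle abc,s\rangle$, use Proposition~\ref{P:semisimple} and Lemma~\ref{L:free}. The other groups for surfaces either have identity component $\Un(1)_2$ or lie in a product of two groups for elliptic curves. They are covered by Lemmas~\ref{L:surfaces} and \ref{L:product}. A second use of Lemma~\ref{L:product} settles everything outside type $\ty N$.

In type $\ty N$, an admissible rigid or special group has a descent group \eqref{E:twist} over $k$, so Lemma~\ref{L:hilbert} applies. The remaining groups are free, because Proposition~\ref{P:flexiblemodels} gives descent groups with $K_0=F_M$ for $M=\Q(\sqrt{-p})$.

Now realize the admissible groups one at a time. At each step, take the new extension linearly disjoint from the compositum of $F$ and the endomorphism fields of the varieties already constructed. This changes neither the intersection with $F$ nor the earlier Sato--Tate groups.
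\end{proof}

\subsection{Attaining the lower bound}

\begin{proposition}\label{P:minimal}
There is a number field $k$ for which every group in $\cG(k)$ is inner.
\end{proposition}

\begin{proof}
Let $\Omega$ be the compositum of all Galois extensions of $\Q$ with group $\cyc2$, $\cyc3$, $\cyc4$, or $\dih4$. Its Galois group is pronilpotent of exponent 12.

Let $A$ be a threefold over a number field $k\subset\Omega$. Let $A'$ be a geometrically isotypic factor whose endomorphism algebra has as its center a CM field $Z$. In dimension 3, distinct such factors have nonisomorphic centers, so $A'$ is defined over $k$. Let $\Phi$ be the multiset of embeddings through which $Z$ acts on $\Lie A'$. Either $Z$ is quadratic and $\Phi$ has multiplicities $(a,b)$ with $1\le a-b\le3$, or $A'$ is simple and $\Phi$ is a primitive quartic or sextic CM type. In both cases $\Phi$ has trivial stabilizer in $\Aut(Z)$. An element of $G_k$ moves $\Phi$ by the automorphism that it induces on $Z$. Hence $G_k$ acts trivially on $Z$ as soon as $k$ contains the Galois closure $Z'$ of $Z$.

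We show that $Z'\subset\Omega$, and that $Z$ belongs to a finite set independent of $A$ and $k$. The compositum of these fields $Z'$ then has the required property.

Suppose that $Z=M$ is quadratic. We use the determinant character, as in \cite{FGo25}. Take a prime of $kM$ of degree one, unramified and of good reduction, lying over a prime $\mathfrak p$ of $M$. The determinant over $M$ of its Frobenius endomorphism generates $\mathfrak p^a\bar{\mathfrak p}^b$, as one sees on the Dieudonn\'e module. So $\mathfrak p^6$ is principal, and by Chebotarev's theorem $\Gal(kF_M/kM)$ is killed by 6.

The field $F_M\cap kM$ is generalized dihedral over $\Q$ and lies in $\Omega$. Its Galois group is therefore a 2-group of exponent dividing 4. Thus $\Cl(M)$ is killed by 24, and
\[
\#\Cl(M)\le(\#\Cl(M)[2])^3\cdot\#\Cl(M)[3]\ll_\varepsilon|\disc M|^{1/3+\varepsilon}.
\]
Here we use genus theory and the bound $\#\Cl(M)[3]\ll_\varepsilon|\disc M|^{1/3+\varepsilon}$ of \cite{EV07}. By Siegel's theorem, only finitely many $M$ remain.

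A primitive quartic CM field has Galois group $\cyc4$ or $\dih4$, so $Z'\subset\Omega$. The same inclusion holds for cyclic sextic fields. Any other sextic CM field has $\Aut(Z)=\{1,c\}$, so $G_k$ fixes the pair $\{\Phi,\overline\Phi\}$. But $G_\Q$ acts on the orbit of this pair through $\sym3$, $\alt4$, or $\sym4$ (see \cite[\S5.1]{Dod84}). These groups are not nilpotent, so this case does not arise.

For finiteness in degrees 4 and 6, we may assume after a $k$-isogeny that $A'$ has CM by $\cO_Z$. By \cite[\S15.3]{Shi98}, its field of moduli lies in the maximal unramified abelian extension $Z''$ of $Z'$ inside $\Omega$. Let $t$ be the number of primes dividing $\disc Z$. The nilpotent group $\Gal(Z''/\Q)$ is generated by $t+1$ elements, because its abelianization is, by the Kronecker--Weber theorem. Its subgroup $\Gal(Z''/Z')$ has index at most 8 and is abelian of exponent dividing 12. Hence
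\[
[Z'':\Q]\le8\cdot12^{8(t+1)}\ll_\varepsilon|\disc Z|^\varepsilon.
\]
Tsimerman \cite{Tsi18} proved that the field of moduli of a simple $g$-dimensional variety with CM by $\cO_Z$ has degree $\gg_g|\disc Z|^{\delta_g}$, for some $\delta_g>0$. So $|\disc Z|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The inequalities in (a) are Propositions~\ref{P:lower} and \ref{P:upper}. The field of Proposition~\ref{P:minimal} attains 128. Theorem~\ref{T:admissible}, applied to $\Q$, gives a field that attains 356. The 49 groups missing over this field are rigid and inner, so they occur over $F$ by Theorem~\ref{T:rigid}. This proves (a) and (c).

The 27 groups with semisimple identity component occur over every field, by Proposition~\ref{P:semisimple}. Conversely, a group that occurs over every field is inner and occurs over $\Q$. Over $\Q$, complex conjugation acts nontrivially on every CM field in the center of the endomorphism algebra, since it exchanges $\Phi$ and $\overline\Phi$. So there is no such CM field, and the identity component is semisimple. This proves (b).
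\end{proof}

\section{Realization over a given field}\label{S:criterion}

Outside type $\ty B$, the group $G^0$ is the product of a semisimple group and a torus, acting on complementary subspaces of $\C^6$. Let $G_s$ and $G_t$ be the images of $G$ on these subspaces.

\begin{theorem}\label{T:criterion}
Let $G\in\cG$ be neither of type $\ty B$ nor one of the fiber products $N(\Un(1))\times_{\cyc2}E_n$ with $n=2,4,6$. Then $G\in\cG(k)$ if and only if either $G^0$ is semisimple, or $G_t=\ST(\cW)$ for a descent group $\cW$ over $k$ of a CM abelian variety $X$ with the following properties.
\begin{enumerate}
\item[(i)] If $X$ has an isotypic factor of dimension $2$, the corresponding conic $C(\cW)$ has a $k$-point.
\item[(ii)] If $X$ is isogenous to the cube of an elliptic curve, then \eqref{E:star} holds.
\end{enumerate}
For fixed $k$, only finitely many isogeny classes of such $X$ admit a descent group over $k$.
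\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{L:conic} and Proposition~\ref{P:typeN}. Finiteness follows from \eqref{E:kappa}, which bounds the class number, and from Tsimerman's bound.

For sufficiency we first realize $G_t$. Unless $X$ is isotypic of dimension 3, this follows from Lemmas~\ref{L:conic}(a) and \ref{L:hilbert}. For a cube, use Proposition~\ref{P:typeN}. For a simple threefold, $N$ consists of roots of unity in its CM field $Z$. These act faithfully on $\det\Lie X$. For roots of unity of degree at most 2 this is clear from the signature $(2,1)$. For $\Q(\zeta_7)$ and $\Q(\zeta_9)$, the primitive types are translates of $\{1,2,3\}$ and $\{1,2,4\}$, whose sums are units modulo 7 and 9. So Lemma~\ref{L:conic}(b) applies.

If $G=G_s\times G_t$, we conclude by Proposition~\ref{P:semisimple}. Otherwise $G$ is a fiber product of type $\ty F$ or $\ty J$, with $G_t=N(\Un(1))$. We must then realize $G_s$ so that a given quadratic character $\eta$ of $\pi_0(G_s)$ cuts out the given field $k(\sqrt{-d})$. In type $\ty F$, take the Weil restriction of a general elliptic curve from that field.

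In type $\ty J$ we have $G_s=J(E_n)$, and $\eta$ is nontrivial on some reflection. After conjugating, this is the reflection $s_0\in\GL_2(\Z)$. Take the descent group from the proof of Proposition~\ref{P:semisimple}, restricted to $G_k$; for $n\le3$ it is the product of $G_k$ with a finite subgroup of $\GL_2(\Z)$. Pass to the subgroup on which $\eta$ agrees with the character of $\sqrt{-d}$.

For $n\le3$, this subgroup has a section with values in $\langle s_0\rangle\times G_k$. For $n=4,6$, its conic is
\[
tx^2-detY^2=1\qquad\text{or}\qquad tx^2-deY^2=1
\]
in coordinates $x,Y$, according as $\eta$ is trivial on $\cyc n$ or not; here $d,e,t$ are the integers and the parameter introduced above. The first conic has a point if $t=1-dez^2$, and the second if $t=1+dez^2$. Choose $z\in\Q$ so that $\sqrt t\notin k(\sqrt{-d})$. In all cases, Lemmas~\ref{L:conic} and \ref{L:hilbert} complete the proof.
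\end{proof}

\begin{remark}
Theorems~\ref{T:main} and \ref{T:admissible} include the five groups omitted from Theorem~\ref{T:criterion}. Deciding whether these five occur over an arbitrary prescribed field leads to nonspecial rational points on infinite families of Picard modular surfaces and twisted Shimura curves. We leave this open.
\end{remark}

\end{document}
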